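\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\bD}{\mathbb D}
\newcommand{\bS}{\mathbb S}
\newcommand{\ep}{\epsilon}
\newcommand{\T}{^{\mathrm T}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}

\title{Classification of three-dimensional reductions of the two-component KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the differential reductions of the two-component KP hierarchy, in the times of the Hirota--Ohta hierarchy, that remain three-dimensional and are not triangular. For a non-triangular solution, the number of differentially independent coefficients of the Lax operator is 0, 3 or 6. It is 3 exactly when the relations satisfied by the solution are those bounding the rank of one bilinear form on the wave functions. Rank zero gives the reductions of Bogdanov and Xue, and every admissible positive rank gives a further reduction. Up to Darboux transformations there are exactly two classes, represented by the Hirota--Ohta hierarchy and its symplectic counterpart.
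\end{abstract}

\section{Introduction}
This paper determines all differential reductions of the two-component KP hierarchy that keep three independent variables and do not make the linear problems triangular. The times are those of the Hirota--Ohta hierarchy \cite{HO,Kakei}.

For these times Bogdanov and Xue \cite{BX} constructed a class of reductions, labelled by a matrix $A\in\{I,\sigma_3\}$ and an order $k$. Each is defined by the vanishing of a bilinear form on the wave functions. The scalar prototypes go back to \cite{DJKM}, and related constructions appear in \cite{ZM,BF}. The multicomponent hierarchies of types B, C and D are developed in \cite{KL98,KL23}, and the CKP hierarchy is characterised inside KP in \cite{KZ}. In all these works the bilinear form is given in advance.

We go in the opposite direction. We assume only that a solution satisfies some polynomial differential equation which does not follow from the hierarchy. If the solution is three-dimensional and not triangular, we recover the form and find \emph{all} relations that the solution satisfies (Theorem~\ref{main}). The class of \cite{BX} becomes complete once the form is allowed to have finite rank. This extension is analogous to the passage from Gelfand--Dickey reductions to rational reductions \cite{Kr,HL}, but it preserves the dimension. We also show that Darboux transformations bring every such reduction to one of two hierarchies (Theorem~\ref{darboux}).

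Two statements indicated in \cite{BX} follow in a precise form: a reduction leaves three of the six functions free, and a pair of reductions lowers the dimension. Our tools are the Sato Grassmannian \cite{Sato,KL93} and K\"ahler differentials of differential fields \cite{Johnson}. We do not classify triangular reductions or reductions of dimension $1+1$.

\section{Sato equations and Hirota bilinear identity}
Put $\p_n=\p/\p t_n$, $x=t_1$, $y=t_2$, $\p=\p_1$, and
\[
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\Lambda_n(\lambda)=\lambda^n\sigma_3^{\,n-1}.
\]
The hierarchy consists of the Sato equations for $P=I+\sum_{j\ge1}\chi_j\p^{-j}$,
\[
\p_nP=-\bigl(P\Lambda_n(\p)P^{-1}\bigr)_-P .
\]
They define commuting derivations of the ring $R$ of complex polynomials in the entries of all $\p^i\chi_j$. Let $\chi=I+\sum\chi_j\lambda^{-j}$. The wave function $\psi=\chi\exp\sum\Lambda_nt_n$ satisfies $\p_n\psi=B_n\psi$ with differential operators $B_n$. The Lax operator is
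\[
B_2=\sigma_3\p^2+F\p+U,\qquad F=\begin{pmatrix}0&f\\g&0\end{pmatrix}.
\]
With $\chi_0=I$ and $\chi_{-1}=0$, the equation $\psi_y=B_2\psi$ is the recursion
\begin{equation}\label{rec}
[\chi_{j+2},\sigma_3]-2\sigma_3\chi_{j+1,x}-F\chi_{j+1}
=\sigma_3\chi_{j,xx}-\chi_{j,y}+F\chi_{j,x}+U\chi_j,\quad j\ge-1 .
\end{equation}

A \emph{solution} $\chi$ is a homomorphism $R\to K$ commuting with all $\p_n$, where $K$ is a differential field with field of constants $\C$. Formal power series and meromorphic solutions are included. We take $K$ to be generated by the image of $R$. The kernel $\cI(\chi)$ is the ideal of all polynomial differential relations with constant coefficients that the solution satisfies.

Let $\nu$ be the largest number of the six functions $f,g,U_{\alpha\alpha'}$ that together satisfy no polynomial differential equation in $x,y$ with constant coefficients. It counts the free functions of two variables. The solution is called \emph{three-dimensional} if $\nu>0$.

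Let $H=K((\lambda^{-1}))$ and $\cC=\C((\lambda^{-1}))$. Let $V=H^2$ be the space of rows, and $V_-$ the subspace of rows of negative degree. We pair $V$ with a second copy $V^*$ by $\langle v,u\rangle=\res vu\T$, where $\res$ is the coefficient of $\lambda^{-1}$. The Manakov operators on $V$ and $V^*$ are
\[
D_nv=\p_nv+v\Lambda_n,\qquad D_n^*u=\p_nu-u\Lambda_n .
\]
Let $W$ be the $K$-span of the rows of all $D_1^j\chi$. Solutions correspond to the subspaces with $V=W\oplus V_-$ and $D_nW\subset W$. The annihilator $W^*$ of $W$ is invariant under all $D_n^*$. It is generated by the adjoint wave function, and $\langle W,W^*\rangle=0$ is the Hirota bilinear identity.

For $a=(i,\alpha)$, with $i\ge0$ and $\alpha\in\{1,2\}$, let $e_a$ and $e^a$ be the $\alpha$-th unit row multiplied by $\lambda^i$ and $\lambda^{-i-1}$ respectively. We call $i$ the level of $a$ and order the indices lexicographically. The spaces $W$ and $W^*$ have bases
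\[
w_a=e_a+\sum_b\xi_{ab}e^b,\qquad w_b^*=e_b-\sum_a\xi_{ab}e^a .
\]

The $\xi_{ab}$ are free generators of $R$. Indeed, they are polynomials in the $\p^i\chi_j$ by triangular elimination. They include the entries of $\chi_j$, and $D_1w_a\in W$ expresses $\p\xi_{ab}$ as a polynomial in them, so they generate $R$. Finally, if $\p^i\chi_j$ has weight $i+j$, both families have $4m$ members of weight $m$.

Two operations on solutions preserve $K$ and $\nu$. A \emph{renormalisation} multiplies $\chi$ on the right by a constant diagonal series $I+O(\lambda^{-1})$; it does not change the $B_n$. The \emph{adjoint solution} is given by the subspace $\{u(-\lambda)J^{-1}:u\in W^*\}$; its coordinates are the $\xi_{ab}$, up to order and signs.

A solution is \emph{triangular} if some nonzero vector of $W$ has a zero component, and \emph{irreducible} otherwise. In the triangular case $W$ has a triangular basis over the principal ideal domain $K[D_1]$. In that basis the hierarchy splits into two scalar KP hierarchies and linear equations for the off-diagonal entry.

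\section{A class of reductions of finite rank}
For an antidiagonal matrix $Q(\lambda)$ over $\cC$, put
\[
\iota v=v(-\lambda)Q\T(\lambda),\qquad
\beta(v,v')=\langle v,\iota v'\rangle=\res v(\lambda)Q(\lambda)v'(-\lambda)\T .
\]
Then $\iota D_n=D_n^*\iota$, and hence
\begin{equation}\label{inv}
\p_n\beta(v,v')=\beta(D_nv,v')+\beta(v,D_nv').
\end{equation}
The transposed form corresponds to the matrix $-Q\T(-\lambda)$. For
\[
Q=JA\lambda^k,\qquad A\in\{I,\sigma_3\},\quad k\ge0,
\]
we have $\beta(v',v)=\kappa\beta(v,v')$, where $\kappa=(-1)^k$ if $A=I$ and $\kappa=(-1)^{k+1}$ if $A=\sigma_3$. The \emph{reduction $(A,k,r)$} is the condition
\begin{equation}\label{red}
\rank\beta|_W\le r .
\end{equation}
The triple is \emph{admissible} if $r\ge0$, and $r$ is even when $\kappa=-1$.

Suppose that the rank equals $r$, and let $W_0=W\cap\iota^{-1}W^*$ be the kernel of $\beta|_W$. The $D_n$ define a flat connection on $W/W_0$. Over a Picard--Vessiot extension of $K$ it has a horizontal basis $z_1,\dots,z_r$, whose Gram matrix $c_{ij}$ is constant by (\ref{inv}). Write $\chi\equiv\sum\phi_iz_i$ modulo $W_0$, with columns $\phi_i$. Then $\p_n\phi_i=B_n\phi_i$ and, as Taylor series at $\mathbf t'=\mathbf t$,
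\begin{equation}\label{bil}
\res\psi(\lambda;\mathbf t)\,JA\lambda^k\,\psi\T(-\lambda;\mathbf t')
=\sum_{i,j=1}^rc_{ij}\,\phi_i(\mathbf t)\,\phi_j\T(\mathbf t').
\end{equation}
Conversely, (\ref{bil}) implies (\ref{red}). The reductions of \cite{BX} are those with $r=0$, and $(I,0,0)$ is the Hirota--Ohta hierarchy.

For $b=(j,\alpha)$ put $\bar b=(j+k,3-\alpha)$. Then $\iota e_b=s_be_{\bar b}$ with $s_b=\pm1$, and
\[
\beta_{ab}:=\beta(w_a,w_b)=s_b\xi_{a\bar b}+\kappa s_a\xi_{b\bar a}+\dots,
\]
where the dots are quadratic in coordinates $\xi_{ac},\xi_{bc}$ with $c$ of level less than $k$. We may therefore replace the generator $\xi_{a\bar b}$ of $R$ by $\beta_{ab}$, for $a\ge b$ if $\kappa=1$ and for $a>b$ if $\kappa=-1$. Denote the remaining generators by $\eta$, so that $R=\C[\beta_{ab},\eta]$.

Let $\cI_{A,k,r}$ be the radical of the ideal generated by the minors of order $r+1$ of $(\beta_{ab})$. It is prime, because symmetric or skew-symmetric matrices of bounded rank form an irreducible variety. It is invariant under all $\p_n$, because by (\ref{inv}) the derivative of a minor is a combination of minors of the same order.

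\begin{theorem}\label{main}
For an irreducible solution $\chi$ the number $\nu$ is $0$, $3$ or $6$. Moreover:
\begin{enumerate}
\item[(i)] $\nu=6$ if and only if $\cI(\chi)=0$.
\item[(ii)] $\nu=3$ if and only if $\cI(\chi)=\cI_{A,k,r}$ for an admissible triple, after a renormalisation and possibly a passage to the adjoint solution.
\item[(iii)] If $\nu=3$, the antidiagonal matrix $Q\ne0$ for which $\beta|_W$ has finite rank is unique up to a constant factor.
\item[(iv)] Every admissible triple occurs: there is an irreducible formal power series solution with $\cI(\chi)=\cI_{A,k,r}$.
\end{enumerate}
\end{theorem}

By (iii), a solution as in (iv) with $r>0$ satisfies none of the rank zero relations, even after renormalisation. So the positive ranks cannot be left out of the list. The proof occupies the next two sections.

\section{Linearised two-component KP hierarchy}
\subsection*{Linear operators}
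Let $H_\pm$ denote $H$ with the operators $D_n=\p_n\pm\lambda^n$. The maps
\[
\pi_+v=v_1(\lambda),\quad \pi_-v=v_2(-\lambda),\qquad
\pi^*_+u=u_2(-\lambda),\quad \pi^*_-u=u_1(\lambda)
\]
identify both $V$ and $V^*$ with $H_+\oplus H_-$.

Consider $\cD=K[\p]$, its skew field of fractions $\bD$, and $\Psi=K((\p^{-1}))$. They act on these spaces, with $\p$ acting as $D_1$, and $H_\pm$ are one-dimensional over $\Psi$. Put $\cM=\bD W$ and $\cM^*=\bD W^*$. The rows of $\chi$ are a basis of $W$ over $\cD$, of $\cM$ over $\bD$ and of $V$ over $\Psi$. Submodules and homomorphisms of $\cM$ and $\cM^*$ are understood with respect to $\bD$ and all the $D_n$.

\begin{lemma}\label{hom}
The endomorphisms of $\cM$ are the maps $v\mapsto vX$, with $X$ diagonal over $\cC$, for which $\langle wX,w^*\rangle$ has finite rank on $W\times W^*$. The homomorphisms $\cM\to\cM^*$ are the maps $\iota$ for which $\beta|_W$ has finite rank.
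\end{lemma}
\begin{proof}
A homomorphism extends $\Psi$-linearly to $V$. So consider a $\Psi$-linear map $H_\ep\to H_{\ep'}$ that commutes with the $D_n$. In $H_\ep$ we have $D_n1=\ep^{n+1}D_1^n1$, so the image $c$ of $1$ satisfies
\[
\p_nc+\ep'\lambda^nc=\ep^{n+1}(\p+\ep'\lambda)^nc .
\]
If $\ep\ne\ep'$, the top terms for $n=2$ give $c=0$. If $\ep=\ep'$, the equation reads $\p_nc=n\lambda^{n-1}c_x+\dots$, with omitted terms of lower degree. The degree of the left side is bounded in $n$. Hence $c_x=0$, and then $c\in\cC$. This gives the form of the maps.

The right kernel of $\beta|_W$ is the $\cD$-submodule $\{w\in W:\iota w\in W^*\}$. It has finite codimension exactly when the quotient of $W$ by it is a torsion module, that is, when $\iota\cM\subset\cM^*$. The same argument applies to $X$ and the submodule $\{w\in W:wX\in W\}$.
\end{proof}

\begin{lemma}\label{simple}
Let $\chi$ be irreducible. Then the adjoint solution is irreducible, $\cM$ and $\cM^*$ are simple, and $\pi_\pm$, $\pi_\pm^*$ are injective on them. If in addition $\End\cM=\C$, the maps
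\[
\cC\otimes_\C\cM\to H_\pm,\qquad c\otimes v\mapsto c\,\pi_\pm v,
\]
are injective.
\end{lemma}
\begin{proof}
Suppose that $0\ne u\in W^*$ has a zero component, say the second. Then $\cD u$ contains vectors of every degree $\ge\deg u$, and they annihilate $W$. So the nonzero first components of vectors of $W$ have degree $\ge-\deg u$. The vectors of $W$ of degree $\le N$ span a space of dimension $2N+2$, while their first components span at most $N+\deg u+1$ dimensions. For large $N$ this contradicts irreducibility. Thus the adjoint solution is irreducible. Clearing denominators shows that the four projections are injective.

A proper nonzero submodule of $\cM$ would span an invariant $\Psi$-line in $V$ with both projections nonzero. This line would be the graph of an isomorphism $H_+\to H_-$, which the proof of Lemma~\ref{hom} excludes. The same holds for $\cM^*$.

For the last claim, take a shortest $\C$-independent family $c_1,\dots,c_m\in\cC$ for which the sum of the simple modules $c_i\pi_\ep\cM$ is not direct. Then $c_m\pi_\ep\cM\subset\bigoplus_{i<m}c_i\pi_\ep\cM$. The projections onto the summands define endomorphisms of $\cM$, that is, numbers $\gamma_i$. So $c_m=\sum\gamma_ic_i$, a contradiction.
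\end{proof}

\subsection*{Linearised equations}
Let $\Omega_K$ be the space of K\"ahler differentials of $K$ over $\C$, and let $d$ act on series coefficientwise. Put $\cT=W\otimes_KW^*$, with $\p_n$ acting as $D_n\otimes1+1\otimes D_n^*$. Since $\langle W,W^*\rangle=0$, the formula
\begin{equation}\label{cot}
w\otimes w^*\mapsto\langle dw,w^*\rangle
\end{equation}
defines a $K$-linear map $\cT\to\Omega_K$. It commutes with the $\p_n$ and sends $w_a\otimes w_b^*$ to $d\xi_{ab}$. The same formula over $R$ identifies $\cT$ with $K\otimes_R\Omega_R$.

Let $\cN$ be the kernel of (\ref{cot}). It consists of the linearised relations of the solution, and $\cN=0$ exactly when $\cI(\chi)=0$.

Let $\cE=K[\p_x,\p_y]$, an Ore domain. The recursion (\ref{rec}) expresses the antidiagonal part of each $\chi_j$, and the $x$-derivative of its diagonal part, through $f,g,U$ and earlier coefficients. By induction, $\cT$ is a torsion $\cE$-module modulo the submodule generated by $df,dg,dU_{\alpha\alpha'}$. Elements of $K$ are algebraically independent exactly when their differentials are linearly independent. Therefore, as in \cite{Johnson},
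\begin{equation}\label{nu}
\rank_\cE\cT\le6,\qquad \nu=\rank_\cE\cT/\cN .
\end{equation}

\subsection*{Plane waves}
For each of the three pairs of signs $(\ep,\ep')=(+,-),(+,+),(-,-)$, define two maps $\cT\to H\otimes_KH$ by
\[
\ell(w\otimes w^*)=(\pi_\ep w)(\lambda)\,(\pi^*_{\ep'}w^*)(\mu),\qquad
\ell'(w\otimes w^*)=(\pi^*_\ep w^*)(\lambda)\,(\pi_{\ep'}w)(\mu).
\]
We regard $H\otimes_KH$ as a subring of the ring of Laurent series in $\lambda^{-1},\mu^{-1}$. Both maps take $\p_n$ to $\p_n+\omega_n$, where
\[
\omega_n=\ep\lambda^n+\ep'\mu^n .
\]
They are the dressed plane wave solutions of the linearised hierarchy. We shall use the following observation twice.
\begin{itemize}
\item[$(*)$] If $w$ and $w^*$ have no zero components, the ratio $\ell'/\ell$ takes different values on $w\otimes w^*$ and on $D_1w\otimes w^*$.
\end{itemize}
Indeed, the leading term of the ratio is multiplied by $\ep'\mu/(\ep\lambda)$.

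To compare the three pairs, we use symbols $p,s$ of $\p_x,\p_y$, of degrees 1 and 2. Let $\mathbb E$ be the algebraic closure of $\C(s/p^2)$, let $K_1$ be the field of fractions of $K\otimes_\C\mathbb E$, and put $\bS=K_1((p^{-1}))$. The $\p_n$ act on $\bS$ through $K$, with constants $\mathbb E((p^{-1}))$. The product
\[
a\circ b=\sum_{i,j\ge0}\frac1{i!\,j!}\,(\p_p^i\p_s^ja)(\p_x^i\p_y^jb)
\]
multiplies leading terms, so it makes $\bS$ a skew field containing $\cE$. If $b$ is constant, then $a\circ b=ab$.

For each pair of signs choose $\lambda,\mu\in\mathbb E\,p$ with $\omega_1=p$ and $\omega_2=s$. The ratio $\lambda/\mu$ is transcendental over $K$, so this substitution embeds $H\otimes_KH$ in $\bS$. The six maps $\ell,\ell'$ then form an $\cE$-linear map $\cT\to\bS^6$. For the three pairs, $\omega_3$ takes the distinct values
\begin{equation}\label{disp}
\tfrac14(p^3+3s^2/p),\qquad \tfrac12(3ps-p^3),\qquad -\tfrac12(3ps+p^3).
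\end{equation}
Let $m_{\ep\ep'}\in\{0,1,2\}$ be the dimension of the left $\bS$-span of the vectors $(\ell(n),\ell'(n))$, $n\in\cN$.

\begin{lemma}\label{waves}
We have $\nu=6-m_{+-}-m_{++}-m_{--}$. Moreover, $m_{\ep\ep'}\le1$ if and only if there are $c,c'\in\cC\otimes_\C\cC$, not both zero, such that
\begin{equation}\label{rel}
c\,\ell(n)=c'\,\ell'(n)\qquad\text{for all }n\in\cN .
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal L\subset\cT$ be any subspace invariant under all $\p_n$, and let $\widehat{\mathcal L}\subset\bS^6$ be the left span of its image. We claim that $\widehat{\mathcal L}$ is the direct sum of three blocks, one for each pair of signs, and that each block has a basis of constant vectors.

The span is invariant under $v\mapsto\p_nv+v\diag(\omega_n^{(1)},\dots,\omega_n^{(6)})$. Take its reduced echelon basis $v_i=\mathbf e_i+\sum_jc_{ij}\mathbf e_j$, where $\mathbf e_i$ are the unit vectors and $j$ runs over the non-pivot positions. The image of $v_i$ must be $\omega_n^{(i)}\circ v_i$, so $c=c_{ij}$ satisfies
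\[
\p_nc+c\,\omega_n^{(j)}=\omega_n^{(i)}\circ c .
\]
If $i$ and $j$ belong to different pairs, the top terms for $n=3$ give $c=0$, by (\ref{disp}).

Let $i$ and $j$ belong to the same pair, and suppose that $c_x,c_y$ are not both zero. Put $m=\max(\deg c_x-1,\deg c_y-2)$. Modulo terms of degree less than $n+m$, the equation reads
\[
\p_nc=n\bigl(\ep\lambda^{n-1}\gamma+\ep'\mu^{n-1}\gamma'\bigr),\qquad
\gamma=\lambda_pc_x+\lambda_sc_y,\quad \gamma'=\mu_pc_x+\mu_sc_y .
\]
The Jacobian of $(\lambda,\mu)$ with respect to $(p,s)$ is nonzero, so the parts of $\gamma,\gamma'$ of degree $m+1$ are not both zero. As $\lambda\ne\mu$, the part of the right side of degree $n+m$ cannot vanish for two consecutive $n$. But $\deg\p_nc\le\deg c$ for all $n$, a contradiction. Hence $c_x=c_y=0$, and the equation gives $\p_nc=0$. The claim is proved.

For $\mathcal L=\cT$ each block is two-dimensional, by $(*)$. Together with (\ref{nu}) this shows that $\bS\otimes_\cE\cT\to\bS^6$ is an isomorphism. Since $\bS$ is flat over $\cE$, we get $\rank_\cE\cN=\dim\widehat\cN$, and the formula for $\nu$ follows.

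A relation (\ref{rel}) is preserved by left multiplication in $\bS$, so it implies $m_{\ep\ep'}\le1$. Conversely, the case $m_{\ep\ep'}=0$ is trivial. If $m_{\ep\ep'}=1$, the claim gives (\ref{rel}) with constants $c,c'\in\mathbb E((p^{-1}))$. It remains to move them into $\cC\otimes\cC$.

Take $n\in\cN$ with $(\ell(n),\ell'(n))\ne0$, and write both entries as finite sums of products. The coefficients of the factors, together with the inverse of one nonzero coefficient of this vector, generate a countably generated $\C$-algebra $K_0\subset K$. Since $\C$ is uncountable, there is a $\C$-algebra homomorphism $\rho:K_0\to\C$. In each degree (\ref{rel}) is an identity in $K_0\otimes\mathbb E$, so $c\,\rho\ell(n)=c'\rho\ell'(n)$. Thus $(c',c)$ is proportional to the nonzero vector $(\rho\ell(n),\rho\ell'(n))$, whose entries lie in $\cC\otimes\cC$.
\end{proof}

\section{Reductions}
\subsection*{Relations of a given reduction}
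Let $Q=JA\lambda^k$ with $k\ge0$, and let $\beta|_W$ have rank $r$ and kernel $W_0$. Applying $d$ to $\beta(w,w')=0$ shows that $\cN$ contains the nonzero space
\[
\cN_0=\operatorname{span}\{w\otimes\iota w'+\kappa\,w'\otimes\iota w:\ w,w'\in W_0\}.
\]
For $n\in\cT$ put $\tilde n=(1\otimes\iota^{-1})n$, and let $\tilde n\T$ be obtained by exchanging the factors. The spaces $W\otimes\iota^{-1}W^*$ and $\iota^{-1}W^*\otimes W$ intersect in $W_0\otimes W_0$. Hence
\begin{equation}\label{sym}
\cN_0=\{n\in\cT:\ \tilde n\T=\kappa\tilde n\}.
\end{equation}
Write $\pi^*_\ep\iota=q_\ep\pi_\ep$ with $q_\ep\in\cC$. Then
\begin{equation}\label{ll}
\ell(n)=q_{\ep'}(\mu)\,(\pi_\ep\otimes\pi_{\ep'})\tilde n,\qquad
\ell'(n)=q_\ep(\lambda)\,(\pi_\ep\otimes\pi_{\ep'})\tilde n\T .
\end{equation}

Choose a set $S$ of $r$ indices for which the principal minor $\Delta=\det\beta_{SS}$ is nonzero. Let $\Xi$ consist of the generators $\eta$ and of the generators $\beta_{ab}$ with at least one index in $S$.

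\begin{lemma}\label{ideal}
The following are equivalent: $\cI(\chi)=\cI_{A,k,r}$; the values of $\Xi$ are algebraically independent; $\cN=\cN_0$. This equivalence holds for any field of constants of $K$. For an irreducible solution these conditions imply $\nu=3$.
\end{lemma}
\begin{proof}
On matrices of rank $r$ with $\Delta\ne0$ we have $\beta_{ab}=\beta_{aS}\beta_{SS}^{-1}\beta_{Sb}$. So $(R/\cI_{A,k,r})[\Delta^{-1}]=\C[\Xi][\Delta^{-1}]$, which gives the first equivalence.

The space $W_0$ has a basis $w_a+\sum_{c\in S}m_{ac}w_c$, $a\notin S$. The corresponding generators of $\cN_0$ are the forms $d\beta_{ab}$, $a,b\notin S$, plus combinations of $d\Xi$. Hence $\cT=\cN_0\oplus\operatorname{span}d\Xi$, which gives the second equivalence.

If $\cN=\cN_0$, then (\ref{sym}) and (\ref{ll}) give a relation (\ref{rel}) for each pair of signs. For an irreducible solution $\ell$ is injective by Lemma~\ref{simple}. So all $m_{\ep\ep'}$ equal 1, and $\nu=3$.
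\end{proof}

\subsection*{Recovering the bilinear form}
We prove parts (i)--(iii) of Theorem~\ref{main}. Let $\chi$ be irreducible. If $\cN=0$, then $\nu=6$ by Lemma~\ref{waves}. If $\cN\ne0$, all $m_{\ep\ep'}$ are positive, because $\ell$ is injective, and so $\nu\le3$. This proves (i).

From now on let $0<\nu<6$. By Lemma~\ref{waves}, relation (\ref{rel}) holds for at least one pair of signs. Both $c$ and $c'$ are nonzero, since $\ell$ and $\ell'$ are injective.

\medskip\noindent\emph{Step 1: $\End\cM=\C$.}
Suppose that $X$ is an endomorphism which is not a number. If a diagonal entry of $X$ were a number $\gamma$, the injectivity of $\pi_\pm$ would give $X=\gamma$. So neither entry is a number. By Lemma~\ref{hom} there are nonzero $w\in W$ and $w^*\in W^*$ with $wX\in W$ and $w^*X\in W^*$. Since $dX=0$,
\[
n=wX\otimes w^*-w\otimes w^*X\in\cN .
\]
The values $\ell(n)$ and $\ell'(n)$ are those on $w\otimes w^*$, multiplied by factors that do not depend on $w$. Each factor is the difference of a series in $\lambda$ and a series in $\mu$, neither of which is a number, so it is nonzero. The same holds with $D_1w$ in place of $w$. Thus (\ref{rel}) contradicts $(*)$.

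\medskip\noindent\emph{Step 2: existence and uniqueness of $Q$.}
Take $0\ne n\in\cN$. The two sides of (\ref{rel}) are a nonzero element lying in both $(\cC\,\pi_\ep\cM)\otimes_KH$ and $(\cC\,\pi^*_\ep\cM^*)\otimes_KH$. Hence
\[
\cC\,\pi_\ep\cM\cap\cC\,\pi^*_\ep\cM^*\ne0 .
\]
The first module is a sum of copies of the simple module $\cM$, and the second is a sum of copies of $\cM^*$. Therefore $\cM\cong\cM^*$.

By Lemma~\ref{hom} there is an antidiagonal $Q\ne0$ for which $\beta|_W$ has finite rank. By Step 1 it is unique up to a constant factor, which proves (iii). The transposed form has the same rank, so $-Q\T(-\lambda)=\kappa Q(\lambda)$ with $\kappa=\pm1$.

Scale $Q$ so that $Q_{12}=\lambda^kh(\lambda)$, with $k\in\mathbb Z$ and $h=1+O(\lambda^{-1})$. The renormalisation by $\diag(h,1)$ turns $Q$ into $\pm JA\lambda^k$. If $k<0$, we pass to the adjoint solution. It satisfies the same hypotheses, and for it $\iota$ is replaced by $\iota^{-1}$ and $k$ by $-k$. So we may assume that $Q=JA\lambda^k$ with $k\ge0$.

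\medskip\noindent\emph{Step 3: there are no other relations.}
For $n\in\cN$ we have $\tilde n\in\cM\otimes_K\cM$. By Step 1 and Lemma~\ref{simple}, the map
\[
(\cC\otimes_\C\cC)\otimes_\C(\cM\otimes_K\cM)\to H\otimes_KH
\]
induced by $\pi_\ep\otimes\pi_{\ep'}$ is injective. So (\ref{rel}) and (\ref{ll}) give
\[
c\,q_{\ep'}(\mu)\otimes\tilde n=c'q_\ep(\lambda)\otimes\tilde n\T ,
\]
where the tensor product is over $\C$. It follows that $\tilde n\T=\gamma\tilde n$, with a number $\gamma$ that does not depend on $n$. Since $0\ne\cN_0\subset\cN$, we have $\gamma=\kappa$, and (\ref{sym}) gives $\cN=\cN_0$.

By Lemma~\ref{ideal}, $\cI(\chi)=\cI_{A,k,r}$ and $\nu=3$. The converse implication in (ii) is the last statement of that lemma.\qed

\subsection*{Existence}
We prove (iv). Let $K$ be the field of fractions of $R/\cI_{A,k,r}$. By Lemma~\ref{ideal}, $\cN=\cN_0$ and $K=\C(\Xi)$.

The constants of $K$ are $\C$. Indeed, by (\ref{sym}) the map $n\mapsto\tilde n-\kappa\tilde n\T$ embeds $\Omega_K$ in $V\otimes_KV$. On each summand $H_\ep\otimes H_{\ep'}$ the operator $\p_x$ multiplies the leading term by $\ep\lambda+\ep'\mu$, so it is injective. A constant $z\in K$ therefore has $dz=0$, and $z\in\C$.

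This solution is irreducible. A vector of $W$ with zero component $3-\alpha$ has the form $\sum_{i<N}c_iw_{(i,\alpha)}$, and
\[
\sum_{i<N}c_i\,\xi_{(i,\alpha)\,\bar b}=0\qquad\text{for } b=(j,\alpha),\quad N\le j<2N .
\]
The $N^2$ coefficients of this system are among the independent generators $\eta$. Hence all $c_i$ vanish.

To obtain a power series solution, give $\Xi$ complex values that are algebraically independent over $\mathbb Q$. This defines a point of $R/\cI_{A,k,r}$, and Taylor's formula gives a solution $R/\cI_{A,k,r}\to\C[[t_1,t_2,\dots]]$. All formulas are defined over $\mathbb Q$. So the series $\Xi(\mathbf t)$ generate over $\mathbb Q$ a copy of the differential field $\mathbb Q(\Xi)\subset K$, whose constants are $\mathbb Q$.

A differential field is linearly disjoint, over its own constants, from the constants of any extension \cite[Ch.~II, \S1]{Kolchin}. Thus the series $\Xi(\mathbf t)$ are algebraically independent over $\C$, and Lemma~\ref{ideal} completes the proof of Theorem~\ref{main}.\qed

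\subsection*{Hirota--Ohta hierarchy and Darboux transformations}
By a Darboux transformation we mean a passage from a solution $P$ to a solution $GPC(\p)$. Here $G$ is an invertible matrix of quotients of differential operators over an extension of $K$ with constants $\C$, and $C$ is an invertible diagonal matrix over $\cC$.

\begin{theorem}\label{darboux}
Every solution of the reduction $(A,k,r)$ is taken by a Darboux transformation to a solution of the Hirota--Ohta reduction $(I,0,0)$ if $\kappa=1$, and of the reduction $(\sigma_3,0,0)$ if $\kappa=-1$. For an irreducible solution with $\nu=3$, only one of these two reductions can be reached.
\end{theorem}
\begin{proof}
We may assume that the rank is exactly $r$. Put $\widehat W=W+\iota^{-1}W^*$. For large $N$, the vectors of degree $\le N$ span $2(N+1)$ dimensions in $W$ and $2(N+k+1)$ dimensions in $\iota^{-1}W^*$. So $W_0$ has codimension $r+2k$ in $\iota^{-1}W^*$, and $\dim\widehat W/W_0=2r+2k$.

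With respect to $\beta$ we have $W^\perp=\iota^{-1}W^*$ and $\widehat W^\perp=W_0$. Also $\widehat W\subset W_0^\perp$ and
\[
\dim W_0^\perp/W^\perp\le r=\dim\widehat W/W^\perp ,
\]
so $W_0^\perp=\widehat W$. Thus $\widehat W/W_0$ is an even-dimensional space with a flat connection and an invariant nondegenerate form. Over a Picard--Vessiot extension it has a Lagrangian subspace spanned by horizontal vectors. The preimage $W'$ of this subspace is invariant under all $D_n$, and $W'^\perp=W'$.

Order the monomials of $V$ by degree and then by component. The leading monomials of $W'$ are bounded below and include all monomials of large degree. Their set is closed under multiplication by $\lambda$, because $D_1W'\subset W'$. So in component $\alpha$ they are the $\lambda^i$ with $i\ge m_\alpha$, for some integers $m_1,m_2$.

Put $C=\diag(\lambda^{-m_1},\lambda^{-m_2})$. Elimination of leading monomials shows that $W''=W'C$ is complementary to $V_-$. It therefore defines a solution. This solution has the form $GPC(\p)$, since $W$ and $W'$ share the subspace $W_0$, of finite codimension in both.

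The space $W''$ is its own orthogonal complement for the form with matrix
\[
C^{-1}(\lambda)Q(\lambda)C^{-1}(-\lambda)=\pm JA'\lambda^{k'},
\]
which has the same sign $\kappa$. The corresponding map $\iota$ takes $W''$ onto $W''^*$ and raises degrees by $k'$. Both spaces have least degree zero, so $k'=0$. This proves the first statement.

If $GPC(\p)$ satisfies a relation of finite rank with matrix $Q'$, then by Lemma~\ref{hom} the solution $P$ satisfies one with matrix $C(\lambda)Q'(\lambda)C(-\lambda)$. These two matrices have the same sign $\kappa$. The second statement now follows from Theorem~\ref{main}(iii).
\end{proof}

\subsection*{Pairs of reductions}
Suppose that an irreducible solution satisfies the reductions $(A,k,r)$ and $(A',k',r')$, with $(A,k)\ne(A',k')$. Then $\nu\ne6$ by Theorem~\ref{main}(i) and $\nu\ne3$ by (iii). So $\nu=0$: each coefficient of the Lax operator satisfies a differential equation in $x,y$ alone.

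Irreducibility is needed here. For any scalar KP dressing operator $P_1$, the solution $P=\diag(P_1,(P_1^*)^{-1})$ satisfies both $(I,0,0)$ and $(\sigma_3,0,0)$. For generic $P_1$ it has $\nu=1$.

\subsection*{A reduction of rank one}
The simplest reduction outside the class of \cite{BX} is $(I,0,1)$. Relation (\ref{bil}) at equal times reads
\[
\chi_1J-J\chi_1\T=\phi\phi\T,\qquad \phi=(\varphi_1,\varphi_2)\T .
\]
By (\ref{rec}) with $j=-1,0$, this gives $f=\varphi_1^2$, $g=\varphi_2^2$ and $\operatorname{tr}U=-2(\varphi_1\varphi_2)_x$. Thus
\[
B_2=\sigma_3\p^2+\begin{pmatrix}0&\varphi_1^2\\ \varphi_2^2&0\end{pmatrix}\p
+\begin{pmatrix}u&v\\ \tilde v&-u\end{pmatrix}-(\varphi_1\varphi_2)_xI,
\qquad \phi_y=B_2\phi .
\]
When $\varphi_1\varphi_2\ne0$, the last equation determines $v$ and $\tilde v$, and the three free functions are $\varphi_1,\varphi_2,u$. At $\phi=0$ we recover the Hirota--Ohta operator. A right side of rank one also occurs in the bilinear equation of the large BKP hierarchy \cite{KL98}, and we do not claim that this particular case is a new integrable system.

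\section{Appendix. Reductions in terms of the dressing operator}
Put $\mathbf A=PJA\p^kP^*$, where $*$ denotes the formal adjoint. The Sato equations give
\[
\p_n\mathbf A=B_n\mathbf A+\mathbf AB_n^* .
\]
For rows $a,b$ of differential operators, the standard residue formula \cite{KL93} gives $\beta(a\chi,b\chi)=\res_\p(a\mathbf Ab^*)$. Relation (\ref{bil}) is therefore equivalent to
\[
\mathbf A_-=\sum_{i,j=1}^rc_{ij}\,\phi_i\,\p^{-1}\phi_j\T,\qquad \p_n\phi_i=B_n\phi_i .
\]
For $r=0$ this is the intertwining differential operator of \cite{BX}, up to a constant matrix factor. In these terms, Theorem~\ref{main} says that any additional polynomial differential equation, satisfied by an irreducible three-dimensional solution, forces the existence of such an intertwining operator for the solution or its adjoint.

\end{document}
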